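\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coker}{\operatorname{coker}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The cohomology of Oeljeklaus-Toma manifolds]{The cohomology of Oeljeklaus-Toma manifolds,\\ one unit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Istrati and Otiman determined the de Rham and twisted cohomology of all Oeljeklaus-Toma manifolds. We give a one-page proof of both results, which also yields the explicit representatives and the algebra structure. The manifold is reached from a cover having the homotopy type of a torus by dividing by one unit at a time, and a single elementary lemma tells how a basis of the cohomology changes at each step. No spectral sequence, local system, averaging or Hodge theory is needed.
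\end{abstract}

\maketitle

\section{Introduction}

To a number field $K$ with $s>0$ real and $2t>0$ non-real embeddings, together with a suitable group of units $U\cong\ZZ^s$, K.~Oeljeklaus and M.~Toma \cite{ot} attached a compact non-K\"ahler quotient $X(K,U)$ of $\HH^s\times\CC^t$. These are the OT manifolds. For $s=t=1$ they are Inoue surfaces, and for $t=1$ they carry locally conformally K\"ahler metrics. The fundamental form of such a metric is closed for a twisted differential $d-\theta\wedge\cdot$, so the twisted cohomology of OT manifolds is of interest alongside the ordinary one.

Both cohomologies were computed by N.~Istrati and A.~Otiman \cite{io}, who view $X(K,U)$ as a torus bundle over $\TT^s$. They first reduce the problem to the cohomology of local systems on the base, either by averaging along the fibers or by showing that the Leray-Serre spectral sequence degenerates. They then prove, using Poincar\'e duality and the K\"unneth formula, that the non-trivial local systems of rank one contribute nothing. The account of the de Rham case by L.~Ornea and M.~Verbitsky \cite[Section 45.1]{ov} also relies on a spectral sequence. H.~Kasuya \cite[Remark 3.2]{k21} obtained the de Rham case from his general theorems on solvmanifolds \cite{k14}, and applied them to flat line bundles in \cite{kline}.

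In this note we reprove the two results of Istrati and Otiman, stated as Theorems \ref{thmA} and \ref{thmB}, without passing to the base. We start from the cover $(\RR_{>0})^s\times\TT^{s+2t}$ of $X(K,U)$ and divide successively by the elements of a basis of $U$. At each stage the cohomology has a basis represented by eigenforms of the next unit. Lemma \ref{step} shows that dividing by this unit has a simple effect: the forms with eigenvalue different from $1$ are discarded, and each remaining form $\omega$ gives two basis elements, $\omega$ and $dx\wedge\omega$, where $x$ is a coordinate that the unit increases by $1$. These are again eigenforms of all the units, so the step can be repeated. The lemma replaces both the reduction to the base and the vanishing theorem, and it is the same with or without twisting. The only facts we quote are the de Rham cohomology of a torus, homotopy invariance, and the long exact sequence associated to a short exact sequence of complexes.

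The exact sequence behind the lemma is classical. It is a de Rham version of the sequence of H.-C.~Wang \cite{w}, in the form given by J.~Milnor \cite{m} for infinite cyclic covers. For a single mapping torus, the sequence and the description of its connecting map as a wedge product can be found in \cite[Section 4]{bfm}. The computations closest to ours concern bundles over a circle and use the equivalent Mayer-Vietoris sequence: see A.~Otiman \cite{o} for the twisted cohomology of Inoue surfaces, and L.~Ornea and M.~Stanciu \cite{os} for the Dolbeault cohomology of Endo-Pajitnov manifolds. Induction along subgroups with cyclic quotients is likewise a familiar device for polycyclic groups. Our contribution is the observation that, if one carries eigenforms through the induction, these tools alone give the full result for every OT manifold.

Section 2 fixes the notation, and the entire proof is in Section 3. In the last section we pass to arbitrary closed one-forms, describe the twisted products and give two examples.

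\section{Preliminaries}

\subsection{Oeljeklaus-Toma manifolds}

The construction is that of \cite{ot}. Put $n=s+2t$ and list the embeddings of $K$ in $\CC$ as $\sigma_1,\ldots,\sigma_n$, where $\sigma_1,\ldots,\sigma_s$ are real and $\sigma_{s+t+j}=\overline{\sigma_{s+j}}$ for $1\leq j\leq t$. Let $w_j=r_j+iv_j$ be the coordinates of $\HH^s$ and $z_j$ those of $\CC^t$. The map $(\sigma_1,\ldots,\sigma_{s+t})$ embeds the ring of integers $O_K$ as a lattice in $\RR^s\times\CC^t$. Translating the variables $(r,z)$ by this lattice, we get
\[
\hat X:=(\HH^s\times\CC^t)/O_K\cong(\RR_{>0})^s\times\TT^n,
\]
where $v_1,\ldots,v_s$ are the coordinates of the first factor.

A group $U$ of units of $O_K$, positive under $\sigma_1,\ldots,\sigma_s$, is \emph{admissible} if
\[
\ell(u):=(\ln\sigma_1(u),\ldots,\ln\sigma_s(u))
\]
defines an isomorphism from $U$ onto a lattice of rank $s$ in $\RR^s$. An element $u\in U$ multiplies $w_j$ by $\sigma_j(u)$ and $z_j$ by $\sigma_{s+j}(u)$. This induces an action of $U$ on $\hat X$, in which $u$ translates $(\ln v_1,\ldots,\ln v_s)$ by $\ell(u)$. The action is thus free and properly discontinuous, and $X=X(K,U):=\hat X/U$ is the OT manifold of type $(s,t)$ defined by $K$ and $U$.

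The one-forms
\[
(e_1,\ldots,e_n):=(dr_1,\ldots,dr_s,dz_1,\ldots,dz_t,d\bar z_1,\ldots,d\bar z_t)
\]
are a basis of the constant complex one-forms on $\TT^n$. For $I=\{i_1<\ldots<i_q\}\subset\{1,\ldots,n\}$, let $e_I=e_{i_1}\wedge\ldots\wedge e_{i_q}$, and let $\sigma_I=\sigma_{i_1}\cdots\sigma_{i_q}$, regarded as a character of $U$. In particular, $e_\emptyset=1$ and $\sigma_\emptyset=1$. On $\hat X$ we have $u^*e_I=\sigma_I(u)e_I$.

\subsection{Twisted cohomology}

Let $\theta$ be a closed one-form on a manifold $M$, not necessarily compact. The \emph{twisted cohomology} $H^\bullet_\theta(M)$ is the cohomology of the operator $d_\theta=d-\theta\wedge\cdot$ on $\Omega^\bullet(M)$. For $\theta=0$ it is the de Rham cohomology $H^\bullet(M,\CC)$. For any smooth function $f$,
\begin{equation}\label{gauge}
d_{\theta+df}(e^f\omega)=e^fd_\theta\omega,
\end{equation}
so multiplication by $e^f$ identifies $H^\bullet_\theta(M)$ with $H^\bullet_{\theta+df}(M)$.

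For $a=(a_1,\ldots,a_s)\in\CC^s$, we set
\begin{equation}\label{theta}
\theta=\sum_{k=1}^sa_k\,d\ln v_k,\qquad v^a=\prod_{k=1}^sv_k^{a_k},\qquad \rho^\theta(u)=\prod_{k=1}^s\sigma_k(u)^{a_k}.
\end{equation}
The forms $d\ln v_k$ are $U$-invariant, so $\theta$ is a closed one-form on $X$. On $\hat X$ we have $u^*v^a=\rho^\theta(u)v^a$, and \eqref{gauge} gives $d_\theta(v^a\omega)=v^ad\omega$.

\subsection*{Notation}
Forms are smooth and complex valued. A form on the quotient by a free and properly discontinuous action is identified with its invariant pullback. A \emph{$\theta$-basis} of $M$ is a family of homogeneous $d_\theta$-closed forms whose classes form a basis of $H^\bullet_\theta(M)$. For $\theta$ as in \eqref{theta}, we consider the following space of forms on $\hat X$:
\[
\EE^l_\theta:=\bigoplus_{\substack{p+|I|=l\\ \rho^\theta\sigma_I=1}}{\textstyle\bigwedge^p}\CC\{d\ln v_1,\ldots,d\ln v_s\}\wedge v^ae_I.
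\]

\section{The de Rham and twisted cohomology}

This section contains the proof of the following two theorems, which are due to Istrati and Otiman \cite[Sections 3 and 5]{io}. In both, $X=X(K,U)$ is an arbitrary OT manifold of type $(s,t)$.

\begin{theorem}\label{thmA}
The space $\EE^\bullet_0$ is an algebra of closed forms on $X$, and passing to cohomology classes is an isomorphism of graded algebras $\EE^\bullet_0\to H^\bullet(X,\CC)$. Consequently,
\[
b_l(X)=\sum_{p+q=l}\binom sp\cdot\#\{I : |I|=q,\ \sigma_I=1\}.
\]
\end{theorem}

\begin{theorem}\label{thmB}
Let $\theta=\sum_{k=1}^sa_k\,d\ln v_k$, with $a_1,\ldots,a_s\in\CC$. For every $l$, the space $\EE^l_\theta$ consists of $d_\theta$-closed forms on $X$, and passing to cohomology classes is an isomorphism $\EE^l_\theta\to H^l_\theta(X)$. Consequently,
\[
\dim_\CC H^l_\theta(X)=\sum_{p+q=l}\binom sp\cdot\#\{I : |I|=q,\ \rho^\theta\sigma_I=1\}.
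\]
\end{theorem}

We begin with the quotient by a single transformation.

\begin{lemma}\label{step}
Let $\gamma$ be a diffeomorphism of a manifold $M$, let $x:M\to\RR$ be a smooth function with $\gamma^*x=x+1$, and let $\theta$ be a closed $\gamma$-invariant one-form. Suppose that $M$ has a $\theta$-basis $\{\omega_i\}$ with $\gamma^*\omega_i=\lambda_i\omega_i$, where $\lambda_i\in\CC$. Then the forms
\[
\omega_i\quad\text{and}\quad dx\wedge\omega_i,\qquad\text{for those $i$ with }\lambda_i=1,
\]
are a $\theta$-basis of $N:=M/\langle\gamma\rangle$.
\end{lemma}

\begin{proof}
Since $x\circ\gamma^j=x+j$, the action of $\langle\gamma\rangle$ is free and properly discontinuous. The operator $D:=\gamma^*-\id$ on $\Omega^\bullet(M)$ commutes with $d_\theta$, and its kernel is $\Omega^\bullet(N)$. It is also surjective. Indeed, using a cut-off function of $x$, write any form as $\omega=\omega_++\omega_-$, where $\omega_+$ vanishes on $\{x\leq0\}$ and $\omega_-$ vanishes on $\{x\geq1\}$. The sums in
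\[
\eta:=\sum_{j\geq1}(\gamma^{-j})^*\omega_+-\sum_{j\geq0}(\gamma^{j})^*\omega_-
\]
are finite on each set $\{|x|<c\}$, and they telescope to give $D\eta=\omega$.

Hence $0\to\Omega^\bullet(N)\to\Omega^\bullet(M)\xrightarrow{D}\Omega^\bullet(M)\to0$ is an exact sequence of complexes for $d_\theta$. Its long exact sequence yields, for each $l$,
\[
0\longrightarrow\coker\bigl(D|_{H^{l-1}_\theta(M)}\bigr)\xrightarrow{\ \delta\ }H^l_\theta(N)\longrightarrow\ker\bigl(D|_{H^l_\theta(M)}\bigr)\longrightarrow0.
\]
In the basis $\{[\omega_i]\}$, the map $D$ is diagonal with entries $\lambda_i-1$. So the $\omega_i$ with $\lambda_i=1$ give a basis both of its kernel and of its cokernel. These forms descend to $N$, where they lift the basis of the kernel. They also satisfy $D(x\omega_i)=\omega_i$, so that, by the definition of the connecting map,
\[
\delta[\omega_i]=[d_\theta(x\omega_i)]=[dx\wedge\omega_i].
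\]
The two families together are therefore a $\theta$-basis of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose a basis $u_1,\ldots,u_s$ of $U$, and let $x_1,\ldots,x_s$ be the coordinates of the vector $(\ln v_1,\ldots,\ln v_s)$ in the basis $\ell(u_1),\ldots,\ell(u_s)$ of $\RR^s$. Then $u_j^*x_k=x_k+\delta_{jk}$, and the $dx_k$ span the same space as the $d\ln v_k$. For $J\subset\{1,\ldots,s\}$ and $I\subset\{1,\ldots,n\}$, let $dx_J$ be the ordered wedge product of the $dx_j$ with $j\in J$, and put $\omega_{J,I}:=v^a\,dx_J\wedge e_I$. These forms on $\hat X$ are $d_\theta$-closed, and
\begin{equation}\label{eigen}
u^*\omega_{J,I}=(\rho^\theta\sigma_I)(u)\,\omega_{J,I}\qquad\text{for all }u\in U.
\end{equation}
We show by induction on $k\in\{0,\ldots,s\}$ that
\[
\mathcal B_k:=\bigl\{\omega_{J,I} : J\subset\{1,\ldots,k\},\ (\rho^\theta\sigma_I)(u_j)=1\text{ for all }j\leq k\bigr\}
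\]
is a $\theta$-basis of $X_k:=\hat X/\langle u_1,\ldots,u_k\rangle$.

The classes of the $e_I$ are a basis of the de Rham cohomology of $\TT^n$, and hence of $X_0=\hat X\cong(\RR_{>0})^s\times\TT^n$. By \eqref{gauge}, the forms $v^ae_I$ are a $\theta$-basis of $X_0$. This is the case $k=0$.

Let $k\geq1$. The map $u_k$ descends to $X_{k-1}$ because $U$ is abelian, and the function $x_k$ descends because it is invariant under $u_1,\ldots,u_{k-1}$. By \eqref{eigen}, Lemma \ref{step} applies to $M=X_{k-1}$, $\gamma=u_k$, $x=x_k$ and the $\theta$-basis $\mathcal B_{k-1}$. It gives the $\theta$-basis of $X_k$ made of the forms $\omega_{J,I}\in\mathcal B_{k-1}$ with $(\rho^\theta\sigma_I)(u_k)=1$ and of their products $dx_k\wedge\omega_{J,I}=\pm\omega_{J\cup\{k\},I}$. Up to signs, this is $\mathcal B_k$.

Finally, $X_s=X$ and $\mathcal B_s$ is a basis of $\EE^\bullet_\theta$. Counting its elements of degree $l$ gives the dimension formula.
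\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $a=0$ in Theorem \ref{thmB}. It only remains to see that $\EE^\bullet_0$ is closed under wedge products. This holds because $e_I\wedge e_{I'}=0$ unless $I$ and $I'$ are disjoint, in which case $e_I\wedge e_{I'}=\pm e_{I\cup I'}$ and $\sigma_{I\cup I'}=\sigma_I\sigma_{I'}$.
\end{proof}

\section{Applications and Examples}

We first check that Theorem \ref{thmB} covers every closed one-form. The equality $b_1(X)=s$ needed for this goes back to \cite{ot}, but it also follows from what we have proved.

\begin{corollary}
Every closed one-form $\theta'$ on $X$ can be written as $\theta+df$, with $\theta$ as in \eqref{theta} and $f$ a smooth function on $X$. The space $e^f\EE^l_\theta$ then maps isomorphically onto $H^l_{\theta'}(X)$.
\end{corollary}

\begin{proof}
Each $\sigma_j$ is injective and $U\neq\{1\}$, so no $I$ with $|I|=1$ has $\sigma_I=1$. By Theorem \ref{thmA}, the classes of the $d\ln v_k$ are a basis of $H^1(X,\CC)$. Now apply \eqref{gauge} and Theorem \ref{thmB}.
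\end{proof}

\begin{remark}
If $\theta_1$ and $\theta_2$ are as in \eqref{theta}, the argument used for Theorem \ref{thmA} gives $\EE^\bullet_{\theta_1}\wedge\EE^\bullet_{\theta_2}\subset\EE^\bullet_{\theta_1+\theta_2}$. So the products $H^\bullet_{\theta_1}(X)\times H^\bullet_{\theta_2}(X)\to H^\bullet_{\theta_1+\theta_2}(X)$ can be read off from the representatives as well.
\end{remark}

\begin{example}
Let $s=t=1$ and let $u$ generate $U$. Put $\alpha=\sigma_1(u)\neq1$ and $\beta=\sigma_2(u)$, so that $\alpha|\beta|^2=1$. The eigenvalues of $u^*$ on the forms $e_I$, grouped by degree, are
\[
1;\qquad \alpha,\ \beta,\ \bar\beta;\qquad \alpha\beta,\ \alpha\bar\beta,\ \alpha^{-1};\qquad 1.
\]
For $\theta=0$, the lemma retains $1$ and $dr\wedge dz\wedge d\bar z$, so the Betti numbers are $1,1,0,1,1$. For $\theta=d\ln v$, all the eigenvalues are multiplied by $\alpha$, and only $v\,dz\wedge d\bar z$ is retained. Thus $v\,dz\wedge d\bar z$ and $dv\wedge dz\wedge d\bar z$ are a $\theta$-basis, in agreement with \cite{o}.
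\end{example}

The proof in Section 3 uses the number field only to know that $U$ acts diagonally on the constant one-forms of $\TT^n$. It therefore applies equally to any torus bundle over a torus defined by commuting matrices in $\mathrm{GL}_n(\ZZ)$ that are diagonalizable over $\CC$. The last example shows that diagonalizability cannot be dropped.

\begin{example}
Let $\gamma(x,y_1,y_2)=(x+1,y_1,y_1+y_2)$ act on $\RR\times\TT^2$. The form $dy_1$ is invariant and not exact. However, $dx\wedge dy_1$ is exact on the quotient, being the differential of the invariant form $x\,dy_1-dy_2$.
\end{example}

\end{document}
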